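\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{addendum}{Addendum to Theorem~\ref{T:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\co}{\colon}
\newcommand{\goes}{\rightsquigarrow}

\begin{document}

\title{Constructing broken Lefschetz fibrations from Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay and Kirby proved that a surface of square zero in a closed oriented
$4$-manifold is always a fiber of a broken, achiral Lefschetz fibration over
$S^2$. We give a short proof that uses neither contact topology nor generic maps
to surfaces. It needs a handle decomposition, three classical facts about
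Heegaard splittings, and a computation with two Dehn twists on a punctured torus.
The fibrations obtained have embedded round image, connected fibers and no
achiral singularities.
\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{T:main}
Every closed surface $F$ with $F\cdot F=0$ in a closed $4$-manifold $X$ is a
regular fiber of a broken Lefschetz fibration $X\to S^2$.
\end{theorem}

Here $X$ and $F$ are smooth, connected and oriented. A \emph{broken Lefschetz
fibration} (BLF) is a smooth map onto a surface with only two kinds of
singularities. \emph{Lefschetz singularities} have the oriented local model
$(w,z)\mapsto w^2+z^2$, and we require their vanishing cycles to be
nonseparating, hence allowable in the sense of~\cite{GK}. \emph{Round
singularities} are circles with a neighborhood modelled on the untwisted map
\[
S^1\times\R^3\to S^1\times\R,\qquad (\theta,x,y,z)\mapsto(\theta,-x^2+y^2+z^2),
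\]
and we require their images to be embedded and pairwise disjoint. Thus
Theorem~\ref{T:main} contains the main theorem of Gay and
Kirby~\cite[Theorem~1.1]{GK}, whose fibrations are \emph{achiral}: they may also
have Lefschetz singularities with the opposite orientation.

The statement is known, and only the proof is new. BLFs were introduced by
Auroux, Donaldson and Katzarkov~\cite{ADK}, and there have been two routes to
their existence on arbitrary $4$-manifolds. Gay and Kirby fiber two pieces of $X$
separately and then match the open books on their common boundary. The matching
takes Eliashberg's classification of overtwisted contact structures, Giroux's
stabilization theorem, and a construction realizing every homotopy class of plane
fields. Achirality was later removed by Lekili~\cite{Lekili} and by Akbulut and
Karakurt~\cite{AK}. The second route, due to Baykur~\cite{Baykur}, starts from a
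generic map to $S^2$, removes definite folds by a theorem of
Saeki~\cite{Saeki,Saeki2}, and removes cusps by a move of Lekili; see
also~\cite{GKMorse}. This is quick once those results are granted, but the round
circles may be twisted and their images are only immersed. Baykur and
Saeki~\cite{BS} developed a calculus of homotopy moves to repair these defects.

Our construction also gives the following.

\begin{addendum}
All fibers can be taken connected, with $F$ over the north pole, the round images
along parallels with their high-genus sides to the south, and all Lefschetz
critical values south of the last parallel. Disjoint embedded spheres
$S_1,\dots,S_n$, each meeting $F$ in one positive transverse point, can be made
sections.
\end{addendum}

As usual, blowing up and down then makes any surface of positive square a fiber
of a broken Lefschetz pencil. The addendum in~\cite{GK} contains one further
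refinement, which is not part of their Theorem~1.1 and which we do not reprove:
it gathers all round singularities over two circles whose high-genus sides face
each other. See Question~\ref{Q:tropics}.

Most of the work goes into Theorem~\ref{T:convex}, which extends \emph{any} open
book on the boundary of a $4$-manifold to a BLF over the disk. There are then no
open books to match. The argument borrows the following ideas.

\begin{enumerate}
\item We place the $2$-handles on parallel copies of a Heegaard surface, as in
the horizontal decompositions of Lisca and Parma~\cite{LP}, whose name we keep.
We also make that surface standard at both ends, as Gay and Kirby do for
trisections~\cite{GKTri}. Absorbing a stabilization into a Lefschetz handle is a
handlebody version of Lekili's cusp move.
\item A pair of Dehn twists can describe surgery on a circle; compare~\cite{EF}
and the treatment of doubles in~\cite[Section~4]{GK}. Adding a summand
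$S^1\times S^3$ and later surgering it away is a device used, for another
purpose, in~\cite{Saeki}.
\item Our neighborhood of $F$ comes from the fibration of $S^4$ in~\cite{ADK}, as
adapted in~\cite[Section~3]{GK} and~\cite{Hughes}. We prove what we need about
it.
\end{enumerate}

The step that appears to be new is Lemma~\ref{L:move}, together with its use to
remove handle slides from a monodromy. That one step makes the round circles
embedded, disjoint and untwisted, and it costs no achirality.

\subsection{Outline}
Section~\ref{S:defs} defines horizontal decompositions and shows that one of them
yields a BLF if its monodromy preserves a disk system in a suitable sense.
Section~\ref{S:ADK} builds the neighborhood of $F$. In Section~\ref{S:convex} we
find a horizontal decomposition and correct its monodromy. Section~\ref{S:proof}
puts the two pieces together, and Section~\ref{S:questions} asks two questions.

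\subsection{Notation and conventions}
Manifolds are smooth, compact and oriented, and corners are rounded without
mention. Curves are simple and closed, and $\Sigma_\alpha$ is the result of
surgering a surface $\Sigma$ along a list $\alpha$ of disjoint curves.
Diffeomorphisms and isotopies of a surface fix a collar of its boundary.
Cobordisms between manifolds with boundary are products along their sides, and
all identifications respect these products.

An \emph{open book} on a closed $3$-manifold $M$ divides it into solid tori
$\partial P\times B^2$ and a bundle over $S^1=\partial B^2$ whose fiber $P$, the
\emph{page}, is connected and has nonempty boundary. Following~\cite{GK}, we
record it as the map $M\to B^2$ given by the two projections. A BLF $W\to B^2$ is
\emph{convex} if it is nonsingular near $\partial W$ and restricts there to an
open book.

\section{Heegaard splittings and broken Lefschetz fibrations}\label{S:defs}

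Let $\Sigma$ be a connected surface with nonempty boundary, and let $\alpha$ be
an ordered list of disjoint oriented curves with connected complement. Attaching
$2$-handles to $\Sigma\times[0,1]$ along $\alpha\times1$ gives a
\emph{compression body} $C$, which is a cobordism from $\Sigma$ to
$P=\Sigma_\alpha$. Any such list that gives the same $C$, up to diffeomorphism
fixing $\Sigma$, is a \emph{disk system} of $C$. To \emph{slide} one curve $a$ of
a system over another curve $b$ is to replace $a$ by its band sum with a parallel
of $b$, along an arc that otherwise misses the system.

A \emph{Heegaard surface} in a $3$-dimensional cobordism $Y$ separates the two
ends and cuts $Y$ into two compression bodies, in each of which it plays the role
of $\Sigma$. To \emph{stabilize} it is to take the connected sum with the
standard pair $(S^3,T^2)$. We use three classical facts.

\begin{itemize}
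\item[(H1)] (Reidemeister--Singer.) Two Heegaard surfaces of $Y$ with the same
boundary become isotopic rel $\partial Y$ after each is stabilized enough times.
For surfaces with boundary see~\cite[Proposition~2.15]{Juhasz} and, for the
embedded form, \cite[Section~2.5]{JTZ}.
\item[(H2)] Two disk systems of $C$ are related by isotopies, slides and
reversals of the orientation of a curve~\cite[Proposition~B.1]{Bonahon},
\cite[Lemma~2.11]{JTZ}.
\item[(H3)] A diffeomorphism of $C$ that is the identity on $\Sigma$ and on the
sides $\partial\Sigma\times[0,1]$ is isotopic to the identity relative to
these~\cite[Lemma~3.2]{McC}. (This holds smoothly by~\cite{Cerf}.)
\end{itemize}

The sources state (H2) for unordered systems, but reordering can be done by
slides. Any two curves $a,b$ of a system cobound a pair of pants with a third
curve $c$, away from the rest of the system, and
$(a,b)\to(a,c)\to(b,c)\to(b,a)$ is a sequence of slides, up to orientation.

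\begin{remark}[Lefschetz handles]\label{R:Lef}
Let $\Sigma=\Sigma\times0$ have a bicollar $\Sigma\times[-1,1]$ in the boundary
of a $4$-manifold, and call the positive side the \emph{right}. A
\emph{Lefschetz handle} on a nonseparating curve $c\subset\Sigma$ is a $2$-handle
attached along a copy of $c$ pushed to the right, with framing $-1$ relative to
$\Sigma$. When several are attached in turn, each is put closer to $\Sigma$ than
its predecessors.

We recall from~\cite[Section~8.2]{GS} that the surgered bicollar is again a
product, whose right end is now identified with $\Sigma$ by a Dehn twist
$\tau_c$, and that the trace of this surgery on the bicollar is a Lefschetz
fibration over a square with vanishing cycle $c$. Rotating the square shows that
a Lefschetz handle turned upside down is again a Lefschetz handle. If $\Sigma$ is
a Heegaard surface with disk system $\beta$ on its right, then after the surgery
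it is a Heegaard surface with $\tau_c(\beta)$ on its right. All the twists
$\tau_c$ have the same handedness, so we can fix the sign of the intersection
form to make
\[
\tau_c(y)=y+\langle c,y\rangle\,c\qquad\text{for } y\in H_1(\Sigma).
\]
\end{remark}

Let $B^2_+$ be the half-disk with diameter $[-1,1]$ and arc $[0,\pi]$. For a
compression body $C$, put
\[
V(C)=(\Sigma\times B^2_+)\cup_{\Sigma\times[0,\pi]}(C\times[0,\pi]).
\]
The boundary of $V(C)$ consists of half of an open book with page $P$, together
with the double
\[
Y(C)=C\cup(\Sigma\times[-1,1])\cup C,
\]
in which $\Sigma=\Sigma\times0$ is a Heegaard surface. If $\alpha$ has $g$
curves, then $C$ is $P\times[0,1]$ with $g$ $1$-handles attached. Hence
$V(C)\cong C\times[0,\pi]$ is a collar on the half open book with $g$
four-dimensional $1$-handles attached.

\begin{definition}\label{D:hor}
Let $W$ be a $4$-manifold with an open book on its boundary. A \emph{horizontal
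decomposition} is a splitting
\[
W=V(C)\cup Z\cup V(C')
\]
of the following kind. The cobordism $Z$ is $Y(C)\times[0,1]$ with Lefschetz
handles attached in turn on curves $c_1,\dots,c_n\subset\Sigma$. The top of $Z$
is glued to $Y(C')$ so that $\Sigma$ goes to the middle surface $\Sigma'$. The
copies of $P$ in the three pieces are the pages of the given open book. The
\emph{monodromy} is the mapping class $\phi=\tau_{c_n}\cdots\tau_{c_1}$.
\end{definition}

At the top of $Z$ we see $\alpha$ on the left of $\Sigma$ and $\phi(\alpha)$ on
its right. Since $Y(C')$ is a double, \emph{$\phi(\alpha)$ is another disk system
of $C$}. To obtain a BLF we need somewhat more.

\begin{definition}\label{D:arrow}
Fix a list of curves $\xi$, and let $\alpha\cup\xi$ and $\beta\cup\xi$ be disk
systems of $C$. For a mapping class $\psi$ of $\Sigma$, write
$\psi\co\alpha\goes\beta$ if $\psi$ has a representative such that
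$\psi(\alpha)=\beta$ and $\psi(\xi)$ is isotopic to $\xi$ in $\Sigma_\beta$.
Order and orientations are to be respected in both conditions.
\end{definition}

Such a representative induces a diffeomorphism $\Sigma_\alpha\to\Sigma_\beta$,
so these arrows can be composed.

\begin{lemma}\label{L:fibration}
Suppose that $W$ has a horizontal decomposition with
$\phi\co\alpha\goes\alpha$ for some disk system $\alpha\cup\xi$ of $C$. Then the
open book extends to a convex BLF $W\to B^2$ with connected fibers. Its round
images are concentric circles, with high-genus sides facing inward, and they
enclose all the Lefschetz critical values.
\end{lemma}

\begin{proof}
The cobordism $Z$ consists of two copies of $C\times[0,1]$ with a Lefschetz
fibration over a square between them. The top of this fibration is a bicollar of
$\Sigma$. By uniqueness of bicollars we may assume that it is glued level by
level to $\Sigma'\times[-1,1]$. Adding $\Sigma\times B^2_+$ and
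$\Sigma'\times B^2_+$ gives a Lefschetz fibration $L$ over a disk, with monodromy
$\phi$.

The rest of $W$, call it $E$, is a cyclic chain of four products of a compression
body with an interval. So $E$ is the mapping torus of a diffeomorphism of $C$
extending $\phi$. By (H3) we may use any extension of any representative of
$\phi$, without changing $W$ or its open book.

Build $C$ in two stages: $\Sigma\times[0,1]$ with handles along $\alpha$,
followed by $\Sigma_\alpha\times[0,1]$ with handles along $\xi$. Take $\phi$ to
be the identity near $\alpha$. Extend it over the first stage as
$\phi\times\mathrm{id}$, and by the identity on the handles. The induced map of
$\Sigma_\alpha$ is isotopic to one that is the identity near $\xi$. Run this
isotopy along $\Sigma_\alpha\times[0,1]$, and extend by the identity over the
remaining handles.

This extension preserves the standard Morse function $h\co C\to[0,1]$ of the
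handle decomposition, which we take with distinct critical values, and it is the
identity near each critical point. Therefore $h$ and the bundle projection define
a map $E\to[0,1]\times S^1$ with one untwisted round singularity for each
critical point of $h$, and no other singularities. Attach this annulus to the
base of $L$. The levels of $h$ are connected, and their genus increases toward
$\Sigma$.
\end{proof}

\section{The Auroux--Donaldson--Katzarkov neighborhood of $F$}\label{S:ADK}

The boundary of a tubular neighborhood of $F$ is a bundle with closed fibers. The
next lemma enlarges the neighborhood so that its boundary carries an open book.

\begin{lemma}\label{L:ADK}
If $F\cdot F=0$, then $F$ has a neighborhood $A_0\cup H$ in $X$ of the following
form. There is a BLF $A_0\to B^2$ with closed connected fibers, with $F$ over the
center, and with a single singularity, which is round and has $F$ on its
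low-genus side. The piece $H$ is a $2$-handle attached along a section of the
bundle $\partial A_0\to S^1$.
\end{lemma}

\begin{proof}
Let $K$ be $F\times[0,1]$ with a $1$-handle attached on top, so that $K$ is a
cobordism from $F$ to $F^+=F\#T^2$. Put $A_0=(F\times B^2)\cup(K\times S^1)$. A
Morse function on $K$ with one critical point extends the projection of
$F\times B^2$ to the required BLF. Choose a curve $\gamma\subset F^+$ running
once over the handle. The diagonal $\sigma$ of the torus $T=\gamma\times S^1$ is
a section of $\partial A_0=F^+\times S^1$. Attach $H$ along $\sigma$, with the
framing given by $T$. It remains to embed $A_0\cup H$ in $X$.

Cutting $S^1$ into two arcs cuts $(\text{$1$-handle})\times S^1$ into a
four-dimensional $1$-handle $h_1$ and a $2$-handle $h_2$. The torus $T$ meets
$h_2$ in one disk parallel to the core. Thus $h_2$ is attached along the boundary
of the remaining punctured torus $T_0$, with the framing given by $T_0$. Isotope
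$\sigma$ within $T$ so that it lies in $T_0$ and passes once over $h_1$, and
attach $H$ before $h_2$. Then $H$ cancels $h_1$ and compresses $T_0$ to a disk.
So $A_0\cup H$ is $F\times B^2$ with a $2$-handle attached along a $0$-framed
unknot. A $3$-handle would cancel this $2$-handle. Hence $A_0\cup H$ embeds in a
tubular neighborhood $F\times B^2\subset X$ by a map fixing $F\times0$.
\end{proof}

\section{The construction of convex fibrations}\label{S:convex}

Throughout this section $W$ is a connected $4$-manifold with connected nonempty
boundary, and an open book on $\partial W$ is given.

\begin{theorem}\label{T:convex}
The open book extends to a convex BLF $W\to B^2$ with the properties listed in
Lemma~\ref{L:fibration}.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{L:exist}
$W$ has a horizontal decomposition.
\end{lemma}

\begin{proof}
View $W$ as a cobordism from one half of the open book to the other, and choose a
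handle decomposition without $0$- or $4$-handles. Collecting the $1$-handles at
the bottom and the $3$-handles at the top gives
\[
W=V(C_0)\cup Z_0\cup V(C_1),
\]
where $Z_0$ is the trace of surgery on a framed link $\Lambda\subset Y(C_0)$. Let
$\Sigma_i$ be the middle surface of $Y(C_i)$.

By general position we can push $\Lambda$ into a bicollar of $\Sigma_0$ and
project it to a diagram on $\Sigma_0$. Stabilize at each crossing, and let the
upper strand run over the new tube. Stabilize once more for each component of
$\Lambda$, and sum that component with a $(1,k)$-curve on the new torus. Since
this curve is unknotted, the link does not change. The component becomes
nonseparating, and its surface framing changes by $k$, which we may choose
freely. So we can make all the handles of $Z_0$ Lefschetz handles for a
stabilization $\Sigma$ of $\Sigma_0$. By Remark~\ref{R:Lef}, $\Sigma$ survives
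the surgery as a Heegaard surface of $Y(C_1)$. By (H1), after more stabilizations
away from $\Lambda$, we may assume that $\Sigma$ is also a stabilization of
$\Sigma_1$.

We now absorb these stabilizations. Given a compression body $C$, let $C^+$ be
its boundary sum with a solid torus, formed at a point of the high-genus end.
Then $V(C^+)=V(C)\natural(S^1\times B^3)$. A Lefschetz handle on a longitude of
the solid torus cancels the new $1$-handle. It turns the summand $S^1\times B^3$
into a $4$-ball whose boundary is split along a Heegaard torus. Thus $V(C^+)$
with this Lefschetz handle is just $V(C)$, with its middle surface stabilized
once.

Applying this to all the stabilizations at both ends, we write
$V(C_0)=V(C)\cup Z_-$ and $V(C_1)=Z_+\cup V(C')$. Here $Z_\pm$ consist of
Lefschetz handles, and the middle surfaces of $Y(C)$ and $Y(C')$ both correspond
to $\Sigma$. The handles of $Z_+$ remain Lefschetz handles when turned upside
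down, so $Z=Z_-\cup Z_0\cup Z_+$ is as required.
\end{proof}

A \emph{move} on a list of curves reverses the orientation of one curve $a$ and,
optionally, also slides $a$ over another curve $b$ of the list. A plain slide is
a composite of two moves. So by (H2) any two disk systems of $C$ are related by
moves and isotopies.

\begin{lemma}\label{L:move}
Let $\Sigma\subset Y$ be a Heegaard surface with disk system $\beta\cup\xi$ on
its right, and let $x$ be a curve of $\xi$. Let $\beta'$ be obtained from $\beta$
by a move whose sliding arc, if there is one, misses $\xi$. Then there are curves
$u,v\subset\Sigma$ with the following properties.
\begin{enumerate}
\item Each of $u$ and $v$ crosses $x$ once and misses the rest of $\xi$. In
particular, both are nonseparating.
\item $\tau_v\tau_u\co\beta\goes\beta'$.
\item Attaching Lefschetz handles to $Y\times[0,1]$, first on $u$ and then on
$v$, gives the same cobordism as a surgery on the circle $u\times\frac12$, pushed
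to the right of $\Sigma$. The identification is the identity at the bottom, and
on and to the left of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose $v$ and an auxiliary curve $d$, using that the complement of
$\beta\cup\xi$ is connected. If there is no slide, let $d=v$ be a curve that
crosses $a$ and $x$ once each and misses the other curves of the system. Let $R$
be a regular neighborhood of $a\cup d$.

If there is a slide, along an arc $\eta$ from $b$ to $a$, continue $\eta$ across
$a$, then once across $x$, and then back to the side of $b$ from which it
started. Do this without meeting the system or the arc itself anywhere else. A
neighborhood of this long arc and that side of $b$ is a pair of pants, bounded by
$b$ and two curves $d$ and $v$. Up to a twist about $b$, the map
$\tau_v\tau_d^{-1}$ pushes the hole $b$ around the long
arc~\cite[Fact~4.7]{FM}. Exchanging the names of $d$ and $v$ reverses the
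direction of the push, and we name them so that the hole returns along $\eta$. It
then drags $a$ along $\eta$, so $\tau_v\tau_d^{-1}$ takes $a$ to its slide over
$b$. Let $R$ be the union of the pair of pants with a neighborhood of $a$.

In both cases a neighborhood $Q\subset R$ of $a\cup d$ is a punctured torus, in
which oriented nonseparating curves are determined up to isotopy by their
homology classes. Orient $d$ so that $\langle d,a\rangle=1$, and put
$u=\tau_a^2(d)=d-2a$. Since $a$ misses $\xi$, (1) holds. We compute
\begin{equation}\label{E:twists}
\tau_u(a)=d-a,\qquad \tau_d(d-a)=-a.
\end{equation}

It follows that $\tau_v\tau_u=(\tau_v\tau_d^{-1})(\tau_d\tau_u)$ has a
representative, supported in $R$, that takes $\beta$ to $\beta'$. The surface $R$
has genus one, and it has one boundary circle apart from $b$. The image of $a$ is
nonseparating in $R$. So surgery along $\beta'$ turns $R$ into a disk. The system
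$\xi$ meets this disk in a single arc of $x$, and the image of that arc is
another arc in the disk with the same ends. The two arcs are isotopic rel ends,
which proves (2).

For (3), work in the compression body on the right of $\Sigma$. A neighborhood
$N$ of the union of $Q$ and the disk bounded by $a$ is a solid torus with
meridian $a$. Since $u$ meets $a$ once, it is pushed in to a core of $N$. By
\eqref{E:twists}, the first surgery turns $N$ into a solid torus $N'$ with
meridian $d-a$. The belt circle of the first handle is a core of $N'$. The curve
$d$ meets $d-a$ once, so it too is pushed in to a core of $N'$, and by
\eqref{E:twists} the Lefschetz surgery on $d$ restores the meridian $a$. Only one
framing of the core does that. Hence the Lefschetz handle on $d$ is the dual of
the first handle: it is attached along the belt circle so as to undo the first
surgery.

The same holds for $v$. Indeed, when $v\neq d$, the pair of pants and the disk
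bounded by $b$ form an annulus, untouched by the first surgery, across which $v$
is isotopic to $d$ with its surface framing. Finally, a $2$-handle and its dual
together replace $N\times(\text{interval})=S^1\times B^3$ by two copies of
$B^2\times B^2$ glued into $B^2\times S^2$. This is a surgery on $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
Take a horizontal decomposition of $W$, with monodromy $\phi$, and a disk system
$\alpha$ of $C$. Since $\phi(\alpha)$ is also a disk system, there is a sequence
\[
\phi(\alpha)=\beta_0,\ \beta_1,\ \dots,\ \beta_m=\alpha
\]
in which each system comes from the previous one by a move, up to isotopy.

Near $\partial\Sigma$, away from all the curves, arcs and isotopies involved, the
decomposition is a product. In that region, form the boundary sum of $C$, and
likewise of $C'$, with $m$ solid tori, and call their meridians
$\xi=(x_1,\dots,x_m)$. Keep the Lefschetz handles, and extend the gluing map by
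the identity. This gives a horizontal decomposition of a new manifold
$\widehat W$, with the same open book on its boundary and with
$\phi\co\alpha\goes\beta_0$. For each $k$ we have added a $1$-handle to $V(C)$
and a $1$-handle to $V(C')$. Their cocores are joined through $Z$ by a copy of
$S^2\times[0,1]$, forming a $3$-sphere $M_k$ that meets each copy of $\Sigma$ in
$x_k$. Cutting $\widehat W$ along the $M_k$ and capping off with balls gives back
$W$.

Insert a product $Y\times[0,m]$ at the top of $Z$. Each $\beta_k\cup\xi$ is a
disk system on the right of $\Sigma$ in $Y$. Let $u_k,v_k$ be the curves that
Lemma~\ref{L:move} provides for the move from $\beta_{k-1}$ to $\beta_k$ and the
curve $x_k$. Perform the surgery of Lemma~\ref{L:move}(3) on $u_k$ in
$Y\times[k-1,k]$, for every $k$. By parts (3) and (2) of that lemma, the
resulting manifold has a horizontal decomposition with monodromy
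\[
(\tau_{v_m}\tau_{u_m})\cdots(\tau_{v_1}\tau_{u_1})\,\phi\co\ \alpha\goes\alpha .
\]

By part (1), the circle $u_k$ meets $M_k$ once and misses the other spheres. So
the sets $u_k\cup M_k$ have disjoint neighborhoods, each a punctured
$S^1\times S^3$. Surgery on the circle, with either framing, turns this summand
into $S^4$, and so does cutting along the sphere and capping off. The surgered
manifold is therefore diffeomorphic to $W$ rel boundary, and
Lemma~\ref{L:fibration} applies to it.
\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $A=A_0\cup H\subset X$ from Lemma~\ref{L:ADK}, and let $W$ be the closure of
its complement. Use the BLF on $A_0$ to map it onto the northern hemisphere.
Since $H=B^2\times B^2$ is attached along a section, we may assume that each disk
$\theta\times B^2$, for $\theta\in S^1$, is attached inside the fiber over
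$\theta$. Map $H$ onto the southern hemisphere by projection to its first factor.

On $\partial A=\partial W$ these maps form an open book over the southern
hemisphere, whose page is a fiber of $\partial A_0$ with a disk removed. Since
$X$ and $\partial W$ are connected, so is $W$. Theorem~\ref{T:convex} extends the
open book to a convex BLF from $W$ to the southern hemisphere. The three maps are
submersions near the places where they meet, so with suitable collars they fit
together smoothly into a map $X\to S^2$.

The fiber over the north pole is $F$. The southern fibers are the fibers of $W$
capped off by disks in $H$, so the vanishing cycles stay nonseparating. The round
singularities are untwisted and map homeomorphically onto distinct parallels.
Thus the map is a BLF.
\end{proof}

\begin{proof}[Proof of the addendum to Theorem~\ref{T:main}]
The first assertion holds for the map just built, by Lemmas~\ref{L:fibration}
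and~\ref{L:ADK}. If spheres $S_1,\dots,S_n$ are given, with $n\geq1$, take
instead $A_0=F\times B^2$, a tubular neighborhood meeting each $S_i$ in a disk
$p_i\times B^2$. The rest of $S_i$ is the core of a $2$-handle $H_i$ attached
along the section $p_i\times S^1$. Repeat the proof above with $H_1,\dots,H_n$ in
place of $H$. Each $S_i$ then maps diffeomorphically onto $S^2$.
\end{proof}

\section{Questions}\label{S:questions}

\begin{question}\label{Q:tropics}
In Lemma~\ref{L:fibration} we could give $h$ just two critical values, one for
$\alpha$ and one for $\xi$. All the round singularities on $X$ would then lie
over three parallels, facing the same way. Can the arrangement over two facing
circles, from the addendum in~\cite{GK}, also be reached using only Heegaard
splittings? The difficulty is that our monodromy preserves $\xi$ only after
surgery along $\alpha$.
\end{question}

\begin{question}
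Two quantities in our construction cannot be read directly from a handle diagram:
the number of stabilizations in (H1) and the number of slides in (H2). How well
can they, and hence the genus of the fibers, be bounded in terms of a
triangulation of $(X,F)$?
\end{question}

\end{document}
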